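\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Area inequalities for quasiconformal maps and the modulus of families of sets of finite perimeter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract} We give a short proof of the theorem of Jones, Lahti and Shanmugalingam that quasiconformal maps between complete Ahlfors $Q$-regular spaces with a $1$-Poincar\'e inequality quasi-preserve the $Q/(Q-1)$-modulus of families of sets of finite perimeter. The theorem is deduced from an upper and a lower bound for the area of the image of a surface, each obtained by a covering argument. The exceptional family is described by the divergence of one integral.
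}

\section{Introduction}

A quasiconformal map changes the conformal modulus of a curve family by at most a fixed factor. This is classical in $\R^n$, and since the work of Heinonen and Koskela~\cite{HK} it has been a basic part of the theory in metric spaces as well. Curves are dual to the hypersurfaces that they cross, so one expects the same for families of hypersurfaces, with the conjugate exponent. Kelly~\cite{Kelly} proved such a result for a class of Euclidean surfaces. Jones, Lahti and Shanmugalingam~\cite{JLS} extended it to arbitrary bounded sets of finite perimeter in metric spaces. The duality itself, and converse statements, were then established in metric spaces in~\cite{LR,JL}.

The purpose of this paper is to simplify the proof of the main theorem of~\cite{JLS}. For a measurable set $E$, let $\Sigma E$ be the set of points where $E$ and its complement both have positive lower density. The modulus of a family of sets $E$ means the modulus of the measures $\HH^{Q-1}|_{\Sigma E}$. We write $f\LL=\{f(E):E\in\LL\}$ and
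\[
L_f(x)=\limsup_{r\to0}\frac{L_f(x,r)}{r},\qquad
L_f(x,r)=\sup_{d(x,y)\le r}d(f(x),f(y)).
\]

\begin{theorem}[{\cite[Theorem 1.1]{JLS}}]\label{thm:main}
Let $Q>1$, and let $f:X\to Y$ be a quasiconformal map between complete Ahlfors $Q$-regular spaces that support a $1$-Poincar\'e inequality. There is a constant $C$ with the following property. If $\LL$ is any family of bounded sets of finite perimeter in $X$, and $\LL'$ is the family of those $E\in\LL$ such that $0<L_f<\infty$ holds $\HH^{Q-1}$-almost everywhere on $\Sigma E$, then
\begin{align}
\Mod_{Q/(Q-1)}(\LL)&\le C\Mod_{Q/(Q-1)}(f\LL),\label{eq:main1}\\
\Mod_{Q/(Q-1)}(f\LL')&\le C\Mod_{Q/(Q-1)}(\LL').\label{eq:main2}
\end{align}
\end{theorem}

As in~\cite{JLS}, we transplant admissible functions, and so the task is to compare $\HH^{Q-1}(f(S))$ with $\int_SL_f^{Q-1}\,d\HH^{Q-1}$ for $S\subset\Sigma E$. All comparisons below are with the first arXiv version of~\cite{JLS}.

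The upper bound is obtained there in several stages. The method of Bishop, Hakobyan and Williams~\cite{BHW} is adapted to estimate the moduli of auxiliary families, Ziemer's lemma is used to pass to the limit, absolute continuity is deduced, and the Radon--Nikodym derivative is estimated by means of Lusin's theorem and differentiation on $\Sigma E$. We replace all of this by one observation: the difference quotients of $f$ have a majorant $g\in L^Q_{loc}(X)$. Thus $g^{Q-1}$ is integrable on almost every surface, and on such a surface the $5$-covering theorem and dominated convergence give the bound (Proposition~\ref{prop:upper}). Combining higher integrability with the maximal theorem to get such a majorant is a familiar device, which rests on Gehring's theorem~\cite{G} and its metric version in~\cite{HK}.

For the lower bound, \cite{JLS} decomposes $\{0<L_f<\infty\}$ into sets on which $f$ is locally bi-Lipschitz. Those sets cover only the points where the \emph{lower} limit of $L_f(x,r)/r$ is positive, which is more than $L_f(x)>0$ guarantees. Proposition~\ref{prop:lower} needs only the upper limit, so it also closes this gap. Its proof sorts Whitney balls according to whether $E$ fills half of them; the same sorting is used along curves in~\cite{JL}.

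Apart from textbook facts, the proof relies only on Ambrosio's structure theorem and on the theorem of Heinonen and Koskela, both stated below. No Federer-type characterization of finite perimeter is needed.

Sections~2 and~3 contain the definitions. Section~4 states the two quoted theorems and proves three preparatory lemmas. Section~5 contains the two area inequalities and the proof of Theorem~\ref{thm:main}.

\section{Notations and definitions}

All metrics are denoted by $d$. Balls $B=B(x,r)$ are open and come with a center and a radius $\rad(B)=r$, and $aB=B(x,ar)$. The mean of $u$ over $B$ is $u_B$. We abbreviate
\[
s=Q-1,\qquad p=Q/(Q-1),\qquad\text{so that } sp=Q.
\]
For $0<\delta\le\infty$, let $\HH^s_\delta(A)$ be the infimum of $\sum_k\rad(B_k)^s$ over countable covers of $A$ by balls of radius at most $\delta$. The Hausdorff measure is $\HH^s=\lim_{\delta\to0}\HH^s_\delta$, and $\HH^s_\infty\le\HH^s$.

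\begin{defn}
A space $(X,d,\mu)$ with at least two points is \emph{Ahlfors $Q$-regular} if $\mu(B(x,r))$ is comparable to $r^Q$, uniformly for $x\in X$ and $0<r<2\diam X$. It supports a \emph{$1$-Poincar\'e inequality} if there are $C$ and $\lambda\ge1$ such that
\[
\int_B|u-u_B|\,d\mu\le C\rad(B)\int_{\lambda B}g_u\,d\mu
\]
for every ball $B$, every integrable $u$ on $\lambda B$ and every upper gradient $g_u$ of $u$ in $\lambda B$. Here an \emph{upper gradient} is a nonnegative Borel function whose integral along each rectifiable curve bounds the difference of the values of $u$ at the endpoints.
\end{defn}

\begin{defn}
A measurable set $E$ has \emph{finite perimeter} if $\chi_E$ is an $L^1_{loc}$-limit of locally Lipschitz functions with upper gradients bounded in $L^1(X)$; see~\cite{M}. For any measurable $E$ and $\beta>0$, put
\[
\underline D(E,x)=\liminf_{r\to0}\frac{\mu(E\cap B(x,r))}{\mu(B(x,r))},\qquad
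\Sigma_\beta E=\{x:\underline D(E,x)\ge\beta,\ \underline D(X\setminus E,x)\ge\beta\},
\]
and $\Sigma E=\bigcup_{\beta>0}\Sigma_\beta E$. These are Borel sets.
\end{defn}

\begin{defn}
A Borel function $\rho:X\to[0,\infty]$ is \emph{admissible} for a family $\LL$ of measurable sets if $\int_{\Sigma E}\rho\,d\HH^s\ge1$ for all $E\in\LL$. The \emph{modulus} $\Mod_p(\LL)$ is the infimum of $\int_X\rho^p\,d\mu$ over admissible $\rho$, with $\inf\emptyset=\infty$. It is monotone and countably subadditive~\cite{F}.
\end{defn}

\noindent{\bf Standing assumptions on the spaces:} $(X,d,\mu_X)$ and $(Y,d,\mu_Y)$ are as in Theorem~\ref{thm:main}, with a common constant $\lambda$. In particular they are proper and connected. For the $5$-covering theorem, the Lebesgue differentiation theorem and the Hardy--Littlewood maximal theorem in such spaces, see~\cite[Chapters 1 and 2]{H}.

\section{Quasiconformal mappings}

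\begin{defn}
A homeomorphism $f:X\to Y$ is \emph{quasiconformal} if
\[
\sup_{x\in X}\ \limsup_{r\to0}\frac{L_f(x,r)}{\inf_{d(x,y)\ge r}d(f(x),f(y))}<\infty.
\]
It is \emph{quasisymmetric} if for some homeomorphism $\eta$ of $[0,\infty)$, the inequality $d(x,y)\le t\,d(x,z)$ implies $d(f(x),f(y))\le\eta(t)\,d(f(x),f(z))$.
\end{defn}

\begin{defn}
For $0<\delta\le1$, let
\[
g_\delta(x)=\sup_{0<d(x,y)<\delta}\frac{d(f(x),f(y))}{d(x,y)},\qquad g=g_1.
\]
\end{defn}

The functions $g_\delta$ are lower semicontinuous and decrease to $L_f$ as $\delta\to0$. Since $f$ is bounded on bounded sets, $g(x)<\infty$ whenever $L_f(x)<\infty$.

\medskip
\noindent{\bf Standing assumptions on the map:} $f:X\to Y$ is quasiconformal. The letters $C$ and $c$ denote positive constants that depend only on $X$, $Y$ and $f$, and may change from line to line. We write $a\approx b$ for $cb\le a\le Cb$.

\section{Background results}

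The first theorem combines the relative isoperimetric inequality with Ambrosio's representation of the perimeter measure.

\begin{theorem}[{\cite[Theorems 4.3, 5.3, 5.4]{A}, \cite[Theorem 4.6]{AMP}}]\label{thm:A}
There is $\gamma>0$, depending only on $X$, such that every set $E\subset X$ of finite perimeter satisfies $\HH^s(\Sigma E)<\infty$, $\HH^s(\Sigma E\setminus\Sigma_\gamma E)=0$, and
\begin{equation}\label{eq:iso}
\min\{\mu_X(B\cap E),\mu_X(B\setminus E)\}\le C\rad(B)\,\HH^s(\Sigma E\cap\lambda B)
\quad\text{for all balls }B.
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Corollary 4.8, Theorems 4.9 and 7.11]{HK}}]\label{thm:HK}
The map $f$ is quasisymmetric. There are a function $J\ge0$ and an exponent $q>1$ such that
\[
\mu_Y(f(A))=\int_AJ\,d\mu_X\qquad\text{and}\qquad \big((J^q)_B\big)^{1/q}\le C\,J_B
\]
for all measurable sets $A$ and all balls $B$ in $X$. The same statements hold for $f^{-1}$.
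\end{theorem}

These results of~\cite{HK} apply because our spaces are Loewner and linearly locally connected~\cite[Theorems 5.7 and 3.13]{HK}, and because $f$ and $f^{-1}$ preserve boundedness by properness.

Let $K=\max\{1,\eta(1)\}$. If $x\ne y$, $r=d(x,y)$ and $R=d(f(x),f(y))$, then quasisymmetry gives
\begin{equation}\label{eq:round}
B(f(x),R/K)\subset f(B(x,r))\subset B(f(x),2KR).
\end{equation}
Parts (1) and (3) of the next lemma have counterparts in~\cite[Section 4]{JLS}. The invariance of densities goes back to~\cite{GK,KMS}.

\begin{lemma}\label{lem:qc}
\begin{enumerate}
\item[\rm(1)] $L_f^Q\approx J$ almost everywhere in $X$.
\item[\rm(2)] $g\in L^Q_{loc}(X)$.
\item[\rm(3)] For each $\beta>0$ there is $\beta'>0$ such that $f(\Sigma_\beta E)\subset\Sigma_{\beta'}f(E)$ for all measurable $E\subset X$. Moreover, $f(\Sigma E)=\Sigma f(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
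By~\eqref{eq:round} and Ahlfors regularity, $(R/r)^Q\approx J_{B(x,r)}$. Letting $y\to x$ at a Lebesgue point of $J$ gives (1). Taking the supremum over $y$ gives $g(x)^Q\le C\sup_{r<1}J_{B(x,r)}$. As $J\in L^q_{loc}(X)$ with $q>1$, the maximal theorem gives (2).

For (3), let $B=B(x,r)$ with $r$ small. By connectedness there is $y$ with $d(x,y)=r$; let $D=B(f(x),R/K)$. Then~\eqref{eq:round}, H\"older's inequality and Theorem~\ref{thm:HK} yield
\[
\frac{\mu_Y(f(E)\cap D)}{\mu_Y(D)}\le C\,\frac{\int_{E\cap B}J\,d\mu_X}{\int_BJ\,d\mu_X}
\le C\left(\frac{\mu_X(E\cap B)}{\mu_X(B)}\right)^{1-1/q}.
\]
Hence $\underline D(f(E),f(x))\le C\underline D(E,x)^{1-1/q}$. Apply this, and the same estimate for $f^{-1}$, to the set and to its complement.
\end{proof}

The remaining two lemmas are standard; we include their proofs.

\begin{lemma}\label{lem:cover}
Let $h$ be either $f$ or the identity map of $X$. Let $\nu$ be a finite Borel measure on $X$, and let $S$ be a subset of a Borel set $A\subset X$. If each $x\in S$ admits arbitrarily small $r>0$ with
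\[
\big(\diam h(B(x,5r))\big)^s\le\nu(B(x,r)),
\]
then $\HH^s(h(S))\le2^s\nu(A)$. In particular, for $t>0$,
\begin{equation}\label{eq:density}
t\,\HH^s\Big(\Big\{x\in A:\limsup_{r\to0}\frac{\nu(B(x,r))}{r^s}>t\Big\}\Big)\le20^s\nu(A).
\end{equation}
\end{lemma}

\begin{proof}
Let $U\supset A$ be open and $\delta>0$. For each $x\in S$, choose such an $r<1$ with $B(x,r)\subset U$ and $\diam h(B(x,5r))<\delta$. Select disjoint balls $B_i$ from these so that the balls $5B_i$ cover $S$. Each $h(5B_i)$ lies in a ball of radius $2\diam h(5B_i)$, so
\[
\HH^s_{2\delta}(h(S))\le2^s\sum_i\nu(B_i)\le2^s\nu(U).
\]
Let $\delta\to0$ and use the outer regularity of $\nu$. For~\eqref{eq:density}, take the identity map and the measure $10^s\nu/t$.
\end{proof}

\begin{lemma}\label{lem:content}
If $V\subset Y$ is open and $D\subset Y$ is a ball of radius $R$, then
\[
\min\{\mu_Y(D\cap V),\mu_Y(D\setminus V)\}\le CR\,\HH^s_\infty(\partial V\cap2\lambda D).
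\]
\end{lemma}

\begin{proof}
From any cover of $\partial V\cap2\lambda D$ by balls, select finitely many $D_k$, of radii $R_k$, that cover the compact set $\partial V\cap\overline{\lambda D}$. We must bound the minimum by $CR\sum_kR_k^s$. This is clear if some $R_k\ge R$, so assume otherwise. The function
\[
u=\max\big\{\chi_V,\ \max_k\big(1-\dist(\cdot,D_k)/R_k\big)\big\}
\]
equals $1$ on each $D_k$. It is therefore locally Lipschitz in $\lambda D$, with upper gradient $\sum_kR_k^{-1}\chi_{3D_k}$. Also $u=\chi_V$ outside $\bigcup_k2D_k$. So the minimum is at most
\[
\int_D|\chi_V-u_D|\,d\mu_Y\le\sum_k\mu_Y(2D_k)+\int_D|u-u_D|\,d\mu_Y\le CR\sum_kR_k^s.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We prove the upper area inequality first.

\begin{proposition}\label{prop:upper}
Let $E\subset X$ have finite perimeter, and suppose that $\int_{\Sigma E}g^s\,d\HH^s<\infty$. Then for every Borel set $S\subset\Sigma E$,
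\[
\HH^s(f(S))\le C\int_SL_f^s\,d\HH^s.
\]
\end{proposition}

\begin{proof}
Fix $\beta>0$, $0<\delta\le1$ and $x\in\Sigma_\beta E$. For all small $r$, inequality~\eqref{eq:iso} for the ball $B(x,r/\lambda)$ gives $\beta r^s\le C\HH^s(\Sigma E\cap B(x,r))$. If also $6r<\delta$, then $\diam f(B(x,5r))\le12r\,g_\delta(z)$ for every $z\in B(x,r)$. Raising this to the power $s$ and integrating over $z\in\Sigma E\cap B(x,r)$, we get
\[
\big(\diam f(B(x,5r))\big)^s\le\frac C\beta\int_{\Sigma E\cap B(x,r)}g_\delta^s\,d\HH^s.
\]
Apply Lemma~\ref{lem:cover} with $h=f$, and then let $\delta\to0$. Since $g_\delta\le g$, dominated convergence gives
\[
\HH^s(f(A))\le\frac C\beta\int_AL_f^s\,d\HH^s\qquad\text{for all Borel }A\subset\Sigma_\beta E.
\]
The sets $A=\Sigma_{1/k}E\setminus\Sigma_\gamma E$, $k=1,2,\dots$, are $\HH^s$-null by Theorem~\ref{thm:A}, and so $\HH^s(f(\Sigma E\setminus\Sigma_\gamma E))=0$. Now take $\beta=\gamma$ and $A=S\cap\Sigma_\gamma E$.
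\end{proof}

The lower area inequality holds for every set of finite perimeter. The idea is to redraw $E$ away from a compact piece $A$ of $\Sigma E$, so that the rest of its boundary has a negligible image near almost every point of $A$. Lemma~\ref{lem:content} then forces $f(A)$ to be large.

\begin{proposition}\label{prop:lower}
Let $E\subset X$ have finite perimeter. Then for every Borel set $S\subset\Sigma E$ on which $L_f$ is finite,
\[
\int_SL_f^s\,d\HH^s\le C\,\HH^s(f(S)).
\]
\end{proposition}

\begin{proof}
Split $S\cap\{L_f>0\}$ into the sets where $t<L_f\le2t$, with $t=2^k$ and $k\in\mathbb Z$. Up to an $\HH^s$-null set, each of them is the increasing union of its intersections with $\Sigma_\gamma E\cap\{g\le m\}$, $m=1,2,\dots$. By the inner regularity of the finite measure $\HH^s|_{\Sigma E}$, it thus suffices to show that
\begin{equation}\label{eq:goal}
t^s\,\HH^s(A)\le C\,\HH^s(f(A))
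\end{equation}
for each nonempty compact $A\subset\Sigma_\gamma E$ on which $t<L_f\le g\le m$, with $C$ independent of $t$ and $m$. We may assume that $\HH^s(f(A))<\infty$. Define finite Borel measures on $X$ by
\[
\sigma(U)=\HH^s(f(U\cap A)),\qquad\nu(U)=\HH^s(U\cap\Sigma E\setminus A).
\]
Note that $\nu(A)=0$, and that $\mu_X(A)=0$ because $\HH^s(A)<\infty$.

\medskip
\noindent{\bf Step 1: Whitney balls.}
Let $\tau(z)=\min\{1,\dist(z,A)\}/(20\lambda)$. The $5$-covering theorem gives countably many balls $B_i=B(z_i,r_i)$, with $r_i=\tau(z_i)>0$, which cover $X\setminus A$ and for which the balls $\frac15B_i$ are disjoint. On $5\lambda B_i$ we have $|\tau-r_i|\le r_i/4$. This has three consequences.
\begin{enumerate}
\item[(a)] The balls $5\lambda B_i$ miss $A$ and, by Ahlfors regularity, have bounded overlap.
\item[(b)] If $B_i$ meets $B_j$, then $r_j\ge r_i/2$ and $B_j\subset5B_i$.
\item[(c)] If $B_i$ meets $B(x,r)$, where $x\in A$ and $r<1/2$, then $r_i<r/(15\lambda)$. Hence $5\lambda B_i\subset B(x,2r)$, and $B_i\subset B(a,21\lambda r_i)\subset B(a,1)$ for a point $a\in A$ nearest to $z_i$. As $g(a)\le m$, we get $f(B_i)\subset B(f(a),21\lambda mr_i)$.
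\end{enumerate}

\noindent{\bf Step 2: Redrawing $E$.}
Call $B_i$ \emph{heavy} if $\mu_X(B_i\cap E)\ge\mu_X(B_i\setminus E)$, and \emph{light} otherwise. Let $G$ be the union of the heavy balls, an open set. We claim that for $x\in A$ and $r<1/2$,
\begin{align}
\mu_X\big((E\triangle G)\cap B(x,r)\big)&\le Cr\,\nu(B(x,2r)),\label{eq:volume}\\
\HH^s_\infty\big(f(\partial G\cap B(x,r))\big)&\le\sigma(B(x,r))+Cm^s\nu(B(x,2r)).\label{eq:boundary}
\end{align}
A point of $E\triangle G$ outside $A$ lies in $B_i\cap E$ for a light ball or in $B_i\setminus E$ for a heavy ball. In either case that part of $B_i$ has measure at most $Cr_i\nu(\lambda B_i)$, by~\eqref{eq:iso}. Summing over the balls that meet $B(x,r)$ and using (a) and (c), we obtain~\eqref{eq:volume}.

A point of $\partial G\setminus A$ lies in some $B_i$. This ball is light, because the point is not in $G$, and it meets a heavy ball, because the point is in $\overline G$. By (b), both $5B_i\cap E$ and $5B_i\setminus E$ have measure at least $cr_i^Q$, so~\eqref{eq:iso} gives $r_i^s\le C\nu(5\lambda B_i)$. By (a) and (c), the image of $\partial G\cap B(x,r)\setminus A$ therefore has $\HH^s_\infty$-content at most $Cm^s\nu(B(x,2r))$. This proves~\eqref{eq:boundary}.

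\medskip
\noindent{\bf Step 3: The density of $\sigma$.}
Since $\nu(A)=0$, inequality~\eqref{eq:density} shows that $\nu(B(x,2r))=o(r^s)$ as $r\to0$ for $\HH^s$-almost every $x\in A$. Fix such an $x$. By~\eqref{eq:volume}, the set $E\triangle G$ has density zero at $x$, so $x\in\Sigma_\gamma G$. Lemma~\ref{lem:qc}(3) then gives $f(x)\in\Sigma_{\gamma'}f(G)$, where $\gamma'>0$ depends only on $X$, $Y$ and $f$.

As $L_f(x)>t$, by~\eqref{eq:round} there are arbitrarily small $r$ with $B(f(x),tr/K)\subset f(B(x,r))$. For these $r$, apply Lemma~\ref{lem:content} to $V=f(G)$ and $D=B(f(x),tr/(2\lambda K))$. Once $r$ is small enough, we get
\[
c\,(tr)^s\le\HH^s_\infty\big(f(\partial G\cap B(x,r))\big)\le\sigma(B(x,r))+o(r^s),
\]
by~\eqref{eq:boundary}. Thus $\limsup_{r\to0}\sigma(B(x,r))/r^s\ge ct^s$ for $\HH^s$-almost every $x\in A$, with $c$ independent of $t$ and $m$. Applying~\eqref{eq:density} to $\sigma$ gives~\eqref{eq:goal}.
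\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\LL_0$ consist of the sets $E\in\LL$ with $\int_{\Sigma E}g^s\,d\HH^s=\infty$. For a ball $B$ and any $\varepsilon>0$, the function $\varepsilon g^s\chi_{2B}$ is admissible for $\{E\in\LL_0:E\subset B\}$, and it belongs to $L^p(X)$ by Lemma~\ref{lem:qc}(2). So this family has modulus zero. Since the sets in $\LL$ are bounded, subadditivity gives $\Mod_p(\LL_0)=0$.

Let $\rho$ be admissible for $f\LL$, and put $\widetilde\rho=(\rho\circ f)L_f^s$, with $0\cdot\infty=0$. For $E\in\LL\setminus\LL_0$, Lemma~\ref{lem:qc}(3) and Proposition~\ref{prop:upper} give
\[
1\le\int_{f(\Sigma E)}\rho\,d\HH^s\le C\int_{\Sigma E}\widetilde\rho\,d\HH^s.
\]
Hence, by Lemma~\ref{lem:qc}(1),
\[
\Mod_p(\LL)=\Mod_p(\LL\setminus\LL_0)\le C\int_X(\rho\circ f)^pL_f^Q\,d\mu_X\le C\int_Y\rho^p\,d\mu_Y.
\]
Taking the infimum over $\rho$ proves~\eqref{eq:main1}.

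Now let $\rho$ be admissible for $\LL'$, and let $Z=\{0<L_f<\infty\}$. Define $\widehat\rho$ on $Y$ by $\widehat\rho\circ f=\rho L_f^{-s}$ on $Z$ and $\widehat\rho\circ f=0$ elsewhere. For $E\in\LL'$ we have $\HH^s(\Sigma E\setminus Z)=0$, so Proposition~\ref{prop:lower} and Lemma~\ref{lem:qc}(3) give
\[
1\le\int_{\Sigma E\cap Z}(\widehat\rho\circ f)L_f^s\,d\HH^s\le C\int_{\Sigma f(E)}\widehat\rho\,d\HH^s.
\]
Hence, by Lemma~\ref{lem:qc}(1) again,
\[
\Mod_p(f\LL')\le C\int_Y\widehat\rho^{\,p}\,d\mu_Y=C\int_Z\rho^pL_f^{-Q}J\,d\mu_X\le C\int_X\rho^p\,d\mu_X.
\]
Taking the infimum over $\rho$ proves~\eqref{eq:main2}.
\end{proof}

\begin{remark}
A later and much deeper theorem of Lahti~\cite[Theorem 1.1]{L}, which was not used above, implies that a measurable set $F\subset Y$ with $\HH^s(\Sigma F)<\infty$ has finite perimeter. If one grants it, Proposition~\ref{prop:upper} alone gives more. First, $f(E)$ has finite perimeter for every $E\in\LL\setminus\LL_0$. That almost every image has finite perimeter is also stated in the journal version of~\cite{JLS}. Second, \eqref{eq:main2} holds with $\LL$ in place of $\LL'$. Indeed, the images with $\HH^s(\Sigma f(E))=\infty$ form a family of modulus zero, as one sees by testing with $\varepsilon\chi_{2B}$. The other images have finite perimeter, so~\eqref{eq:main1} for $f^{-1}$ applies to them.
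\end{remark}

\end{document}
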